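\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\vp}{v_1^{-1}\pi}
\newcommand{\bz}{\mathbf Z}
\newcommand{\ft}{\mathbf F_2}
\newcommand{\bM}{\mathbf M}
\newcommand{\cK}{\mathcal K}
\newcommand{\w}{\wedge}
\newcommand{\eps}{\epsilon}
\newcommand{\sq}{\operatorname{Sq}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}
\title[Periodic summands in a linear range]
{The $v_1$-periodic homotopy groups of the classical groups split off in a linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of results}\label{intro}
The $v_1$-periodic homotopy groups $\vp_k(X)$ of \cite{DM} are defined by a direct limit in which the dimension tends to infinity. At the prime 2 they were computed for $SU(n)$ in \cite{BDSU} and for $Sp(n)$ in \cite{BDM}. For $Spin(n)$, Bendersky and Davis began with the 1-line of the $K$-theory Bousfield--Kan spectral sequence (\cite{BD1}) and completed the work in \cite{BD2}; see also \cite{Bo2}.

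These computations bear on actual homotopy groups through a theorem of Davis and Mahowald (\cite{DM}): for such $X$, the group $\vp_k(X)$ is a direct summand of $\pi_{k'}(X)$ for some $k'$. The limit argument does not say which $k'$ will do. For spheres the periodic classes were located by Mahowald (\cite{Ma2}), but we know of no bound in the literature for Lie groups of arbitrary rank. We show that one can take $k'=k$ as soon as $k$ exceeds a fixed multiple of the rank. Everything is localized at 2, and homology and cohomology have coefficients in $\ft$.

\begin{thm}\label{main}
There is a constant $C$ with the following property. If $X$ is $Spin(n)$, $SU(n)$, $Sp(n)$, or a Stiefel manifold of frames in real, complex, or quaternionic $n$-space, and $k\ge Cn$, then $\vp_k(X)$ is a direct summand of $\pi_k(X)$.
\end{thm}

Thus each group computed in the papers above is a summand of the homotopy group with the same subscript, throughout this range. We illustrate with the case having the simplest formula. In it, $S(k,j)$ is the Stirling number of the second kind and $\nu(-)$ is the exponent of 2.

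\begin{cor}\label{SU}
If $n\ge3$ is odd and $k\ge Cn$, then $\pi_{2k}(SU(n))$ has a direct summand $\bz/2^e$, where $e=\min(\nu(j!\,S(k,j)):j\ge n)$.
\end{cor}

This follows from Theorem \ref{main} and \cite[1.1]{BDSU}. Since $e\ge\nu(n!)$, the periodic groups $\vp_{2k}(SU(n))$ are never zero, whereas $\pi_{2k}(SU(n))=0$ for $k<n$. Hence the range in Theorem \ref{main} is best possible up to the value of $C$.

The summand is canonical, and the result holds with coefficients and for more spaces. Call $X$ {\em $n$-bounded} if it is simply connected, of finite type, and $H^*X$ is the free unstable algebra $U(N)$ on an unstable module $N$ which is zero above degree $n$. For example, $SU(m)$ is $2m$-bounded, $Sp(m)$ is $4m$-bounded, and $SO(m)/SO(2)$ is $m$-bounded. The same bounds hold for the simply connected Stiefel manifolds.

For an $n$-bounded space, Massey and Peterson (\cite{MP}) constructed an unstable Adams tower $X=X_0\leftarrow X_1\leftarrow\cdots$. A map to $X$ has {\em filtration} $\ge s$ if it lifts to $X_s$. Let $X\to LX$ be Bousfield's $v_1$-periodization (\cite{Bo}), which is recalled in Section \ref{sec2}.

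\begin{thm}\label{coef}
There is a constant $C$ with the following property. Let $X$ be $n$-bounded, let $k\ge Cn$, and let $A$ be a finite complex whose cells, apart from the base point, have dimensions between $k-n$ and $k$. Then the subgroup of $[A,X]$ consisting of the elements of filtration $\ge2k/5$ maps isomorphically onto $[A,LX]$. Moreover, $\pi_k(LX)\approx\vp_k(X)$.
\end{thm}

One consequence is that, in a linear range, $K$-theory equivalences preserve geometric dimension.

\begin{cor}\label{gd}
Let $A$ and $A'$ be as in Theorem \ref{coef}, for the same $n$ but possibly different $k$. Let $\phi:A'\to A$ be a double suspension inducing an isomorphism in $K$-theory, and let $3\le m\le n$. Then $\xi\in[A,SO]$ lifts to $SO(m)$ if and only if $\xi\circ\phi$ does.
\end{cor}

This applies to the $K$-theory equivalences $P_{a+8}^{b+8}\to P_a^b$ of stunted projective spaces, with $a$ odd and $b$ even. The limiting geometric dimension under these maps was studied in \cite{DGM} and \cite{BDMgd}. The corollary shows that the lifting problem for $SO(m)$ has already stabilized when $a$ exceeds a fixed multiple of $b-a+m$.

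Theorem \ref{coef} will be deduced in Section \ref{sec2} from the following description of the Adams tower, which will be proved in Section \ref{sec3}. Let $M=S^0\cup_2e^1$ denote the Moore spectrum. Finite complexes in the stable range are identified with their suspension spectra.

\begin{thm}\label{tower}
There are positive integers $C'$ and $C\ge10^4C'$ with the following property. Let $X$, $A$, and $k\ge Cn$ be as in Theorem \ref{coef}. Put $R=C'n$ and $J_k=[0.399k,\ k/2-R]$. There is a $K(1)$-local spectrum $E$, with finite homotopy groups annihilated by $2^{10n+2}$, and there are decompositions
$$[A\w U,X_s]=[U,E]\oplus N_s(U)$$
for $s\in J_k$ and $U=S^i$ or $\Sigma^iM$ with $|i|\le10$. They are natural in $U$. The maps of the tower preserve both summands and are the identity on the first. The map $N_s(U)\to N_{s-R}(U)$ is zero whenever $s$ and $s-R$ lie in $J_k$.
\end{thm}

The proof rests on two known results. One is Mahowald's comparison of the double suspension with a Moore spectrum at the $E_2$-level (\cite{Ma1}). We also use his technique of resolutions from \cite{Ma2}. The other is the $v_1$-banded vanishing line of the Moore spectrum, due to Burklund, Hahn, and Senger (\cite{BHS}) following Davis and Mahowald (\cite{DM2}). The idea of carrying such a band through cofiber sequences, with a bounded loss at each step, is also taken from \cite{BHS}.

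The double suspension filtration of a classical group has on the order of $n^2$ steps, which is too many for a linear bound. The new point is that, after passing to a stable range of homotopy groups around dimension $k$, the steps can be regrouped into $O(n)$ layers.

We treat only the prime 2, and we do not compute $C$. Our results say nothing about the exponent of the complementary summand.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{coef} with $A=S^k$ and with $4n$ in place of $n$. For $Spin(n)$ and $SO(n)$ use $SO(n)/SO(2)$, which has the same homotopy groups above dimension 2 and the same periodic groups. For $U(n)$ use $SU(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gd}]
Let $X=SO(m)/SO(2)$. The map $LSO(m)\to LX$ is an isomorphism on mod 2 and on rational homotopy above a fixed dimension, and hence on homotopy. So Theorem \ref{coef} shows that $[A,SO(m)]\to[A,LSO(m)]$ is surjective.

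Since $LSO\simeq SO$, the class $\xi$ lifts to $SO(m)$ if and only if it lifts to $LSO(m)$. The same holds for $\xi\circ\phi$. Finally, $\phi$ induces isomorphisms on $[-,LSO(m)]$ and on $[-,SO]$, by property (ii) below.
\end{proof}

\section{Proof of Theorem \ref{coef}}\label{sec2}
In this section we assume Theorem \ref{tower}. Let $v:\Sigma^8M\to M$ be the Adams map, which has Adams filtration 4. The functor $L$ is nullification with respect to a suspension of the cofiber of $v$. We use the following properties (\cite[\S\S9--11]{Bo}).
\begin{itemize}
\item[(i)] $X\to LX$ induces isomorphisms on rational homotopy groups and on $v_1$-periodic homotopy groups with coefficients.
\item[(ii)] There is an absolute constant $d$ such that the pointed mapping space from $\Sigma V$ to $LX$ is contractible for each $d$-connected finite complex $V$ with $\widetilde K^*(V)=0$.
\end{itemize}
Fix $i\in\{-1,0\}$ and put $B_l=\Sigma^{8l+i}A\w M$. By (i), (ii), and induction over the cells of $A$,
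$$[B_0,LX]\approx\colim_l\,[B_l,X],$$
where the maps in the system are composition with $v$.

\begin{prop}\label{moore}
The composite $[\Sigma^iM,E]\to[B_0,X]\to[B_0,LX]$ is an isomorphism.
\end{prop}

We defer the proof to the end of the section.

Let $G=\pi_0E$ and $H=[A,LX]$, and let $f:G\to[A,X]\to H$ be the composite. Put $s=\lceil2k/5\rceil$. Both $s$ and $s-R$ lie in $J_k$, so the image of $G$ in $[A,X]$ is the subgroup of elements of filtration $\ge2k/5$. It suffices to prove that $f$ is an isomorphism.

The group $G$ is finite. The groups $\pi_jX$ are finite for $j\ge2n$ (see (\ref{van})), so $H$ is a torsion group by (i). Consider the exact sequences induced by $S^0\xrightarrow{2}S^0\to M$. Proposition \ref{moore} with $i=0$ shows that $f$ maps $G[2]$, the subgroup annihilated by 2, onto $H[2]$. With $i=-1$ it shows that $G/2\to H/2$ is injective.

Thus $H[2]$ is finite, and $H$ is the sum of a finite group and $r$ copies of $\bz/2^\infty$. Also
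$$\dim H[2]\le\dim G[2]=\dim G/2\le\dim H/2=\dim H[2]-r.$$
Hence $r=0$ and equality holds throughout. So $f$ is a map of finite 2-groups which is injective on $G[2]$ and surjective mod 2. It is therefore an isomorphism.

It remains to identify $\pi_kLX$. We now know that $\pi_jLX$ is finite and annihilated by $2^e$, with $e=10n+2$, for all $j\ge Cn$. Let $M^j(2^e)$ be the Moore space with top cell of dimension $j$. There are Adams maps $M^{j+q}(2^e)\to M^j(2^e)$ for $j\ge2e+3$, where $q\ge8$ is a power of 2 (\cite{DM}). By (ii), after enlarging $C$ if necessary, the groups
$$[M^j(2^e),LX]\approx\pi_jLX\oplus\pi_{j-1}LX$$
have period $q$ for $j>Cn$. The universal coefficient sequence splits here because $e\ge2$.

Let $a_j$ be the multiplicity of a given cyclic summand in $\pi_jLX$. Then $a_j+a_{j-1}$ has period $q$, so $a_{j+q}-a_j=(-1)^j\eps$ for a constant $\eps$. Since $a_{j+lq}=a_j+(-1)^jl\eps$ is never negative, $\eps=0$. Thus $\pi_jLX$ has period $q$ for $j\ge Cn$.

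By definition and (i), $\vp_k(X)$ is the colimit over $e'$ of the periodic groups $v_1^{-1}[M^{k+1}(2^{e'}),LX]$. By (ii), any finite part of this system is isomorphic to the system $[M^{j+1}(2^{e'}),LX]$, for a suitable large $j\equiv k$ mod $q$. For $e'\ge e$ these groups are extensions of $\pi_jLX$ by $\pi_{j+1}LX$. Increasing $e'$ by $e$ is zero on the subgroup and the identity on the quotient. The colimit is therefore isomorphic to $\pi_kLX$. This completes the proof of Theorem \ref{coef}.

\begin{proof}[Proof of Proposition \ref{moore}]
The tower consists of fibrations $X_{s+1}\to X_s\to K_s$, in which $K_s$ is a product of mod 2 Eilenberg--MacLane spaces. For a double suspension $B$, let
$$D^s(B)=\im([B,X_{s+1}]\to[B,X_s]).$$
Suppose $g:B'\to B$ is a double suspension which is zero in cohomology. Define $g_\#:D^s(B)\to D^{s+1}(B')$ by lifting $x$ to $x'\in[B,X_{s+1}]$ and setting $g_\#x=x'\circ g$.

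Composition with $g$ annihilates maps to $\Omega K_s$ and to $K_{s+1}$. So $x'\circ g$ does not depend on the choice of $x'$, and it lifts to $X_{s+2}$. The homomorphism $g_\#$ commutes with the maps of the tower, and $g_\#x$ maps to $x\circ g$.

The map $v$ is a composite of four maps of finite spectra which are zero in cohomology. We therefore obtain
$$v_\#:D^s(B_l)\to D^{s+4}(B_{l+1})$$
with the same two properties. We will apply Theorem \ref{tower} to each complex $\Sigma^{8l}A$. This application covers both $B_l$ and $B_{l+1}$. In it, composition with $v$ is an isomorphism of the first summands, since $E$ is $K(1)$-local.

We first prove surjectivity. Let $F_l\subset[B_l,X]$ be the image of the first summand. It is the subgroup of elements of filtration $\ge s$, for any $s$ such that $s$ and $s-R$ lie in the relevant interval. In particular, the two applications of Theorem \ref{tower} which cover $B_l$ give the same $F_l$. Hence composition with $v$ maps $F_l$ onto $F_{l+1}$.

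If $y\in[B_l,X]$, then $y\circ v^m$ has filtration $\ge4m$. For large $m$ this exceeds $2(k+8l+8m)/5$, and so $y\circ v^m\in F_{l+m}$. Thus $F_0$ maps onto the colimit.

Next we prove injectivity. Put $s=\lfloor k/2\rfloor-R-5$, let $x_0\in D^s(B_0)$ be a nonzero element of the first summand, and put $x_l=v_\#^lx_0$. Call an element {\em persistent} if its image $R$ stages down the tower is nonzero. In the range of Theorem \ref{tower}, this says exactly that its component in the first summand is nonzero.

The element $x_{l+1}$ maps down to $x_l\circ v$. It follows by induction that every $x_l$ is persistent. Therefore $x_l$ has nonzero image in $[B_l,X_u]$ whenever $0.399(k+8l)\le u\le s+4l$.

Suppose that $x_0$ maps to zero in the colimit. Then some $x_l$ maps to zero in $D^0(B_l)$. Applying $v_\#^m$, we find that $x_{l+m}$ maps to zero in $D^{4m}(B_{l+m})$. This is a contradiction, because $4m\ge0.399(k+8l+8m)$ for large $m$.
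\end{proof}

\section{Proof of Theorem \ref{tower}}\label{sec3}
In the rest of the paper, $O(n)$ denotes a quantity bounded by an absolute constant times $n$. The constant $C$ is chosen last, so large that each such quantity is less than $10^{-4}k$.

A {\em resolution} is a tower of spectra $Y_0\leftarrow Y_1\leftarrow\cdots$ in which each cofiber $Y_s/Y_{s+1}$ is a wedge of suspensions of $H\ft$, bounded below and of finite type. It determines a cochain complex $I(Y)$ of cofree comodules over the dual Steenrod algebra, with
$$I(Y)^s=H_*(\Sigma^s(Y_s/Y_{s+1})).$$

Let $\cK$ be the homotopy category of bounded-below cochain complexes of cofree comodules. We identify a comodule with its injective resolution, and write $\bM=H_*M$. For $I\in\cK$, let $I(j,s)$ be obtained by raising the cohomological degree by $s$ and the internal degree by $j+s$. We call $j$ the stem and $s$ the filtration. Desuspension in the triangulated category $\cK$ is $I\mapsto I(-1,1)$.

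Put $E_j^s(I)=[\ft(j,s),I]$. For a finite spectrum $V$, the group $[(H_*V)(j,s),I(Y)]$ is the $E_2$-term, in stem $j$ and filtration $s$, for maps of $V$ into the tower $Y$.

We use three facts about $M$. The first is Adams' vanishing theorem (\cite[2.1]{Ad}), applied to the smash product of $M$ with its dual:
\begin{equation}\label{adams}
[\bM(j,t+i),\bM]=0\quad\text{if }t,i\ge0,\ \ 4\mid t,\ \text{ and }\ j<2t+i-1.
\end{equation}
In the other two, $c$ is a fixed positive integer. Let $v:\bM(8,4)\to\bM$ also denote the class which detects the Adams map. Then
\begin{equation}\label{period}
E^s_j(\operatorname{cone}(v))=0\quad\text{if }s\ge j/5+c.
\end{equation}
This is the usual periodicity theorem. It follows from \cite{AD}, since $v$ induces isomorphisms on $Q_0$- and $Q_1$-homology. The third fact is the $v_1$-banded vanishing line of slope $1/5$ for $M$, which we state in terms of the minimal Adams resolution $M=M_0\leftarrow M_1\leftarrow\cdots$.

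\begin{thm}[{\cite[\S\S13--15]{BHS}}]\label{band}
If $j/5+c\le s\le j/2-c$, then $\pi_jM_s\to\pi_jL_{K(1)}M$ is surjective, and its kernel maps to zero in $\pi_jM_{s-c}$.
\end{thm}

Say that $I\in\cK$ is {\em $b$-null} if
$$E_j^s(I)=0\quad\text{whenever }0.6k\le j\le1.01k\ \text{ and }\ s\ge j/5+b.$$
A {\em cell of level $\delta$} is one of the two complexes $\bM(\delta+\eps,\eps)$, with $\eps\in\{1,2\}$. Say that $I$ is {\em $(\delta,b)$-cellular} if it is a finite iterated extension in $\cK$ of $b$-null complexes and of cells with levels between $\delta$ and $5n$. No condition is placed on the number of cells or on the order in which they occur.

The following result will be proved in Section \ref{sec4}.

\begin{prop}\label{window}
There is a resolution $Y$ such that
\begin{itemize}
\item[(a)] the towers $[\Sigma^kU,Y_s]$ and $[A\w U,X_s]$ are isomorphic, naturally in the spectra $U$ of Theorem \ref{tower};
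\item[(b)] for each $j$, $\pi_jY_s=0$ for all large $s$;
\item[(c)] $I(Y)$ is $(0,0.15k)$-cellular.
\end{itemize}
\end{prop}

The next lemma removes all the cells of one level at once. Put $b_{-1}=0.15k$ and, for $0\le\delta\le5n$,
$$t_\delta=4\lceil0.08k\rceil+8(c+1)\delta,\qquad b_\delta=(3t_\delta-\delta)/5+c+2.$$
Then $t_\delta=0.32k+O(n)$ and $b_\delta=0.192k+O(n)$, and
\begin{equation}\label{step}
b_{\delta-1}\le(3t_\delta-\delta)/5\le b_\delta.
\end{equation}

\begin{lem}\label{peel}
Let $Y$ be a resolution satisfying \ref{window}(b), with $I(Y)$ $(\delta,b_{\delta-1})$-cellular. Then there is a map of resolutions $Y\to Y'$ such that $Y'$ satisfies \ref{window}(b) and $I(Y')$ is $(\delta+1,b_\delta)$-cellular. Its fiber is a finite wedge of towers
\begin{equation}\label{layer}
s\mapsto\Sigma^{\delta+\eps+2t_\delta}M_{s+1-\eps-t_\delta},\qquad\eps\in\{1,2\},
\end{equation}
where $M_u=M$ for $u<0$.
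\end{lem}

\begin{proof}
Write $t=t_\delta$. For $\eps\in\{1,2\}$ let $Q=\bM(\delta+\eps+2t,\eps+t)$. We claim that
\begin{equation}\label{obs}
[Q(-1,i),I]=0\quad\text{for all }i\ge1\text{ and all $(\delta,b_{\delta-1})$-cellular }I.
\end{equation}
It is enough to treat a null complex and a single cell.

The two generators of $Q(-1,i)$ lie in stems $j=0.64k+O(n)$, and they satisfy $s-j/5>(3t-\delta)/5$. By (\ref{step}), this proves (\ref{obs}) when $I$ is $b_{\delta-1}$-null.

If $I=\bM(\delta'+\eps',\eps')$ with $\delta'\ge\delta$, the group in question is
$$[\bM(2t+\delta-\delta'+\eps-\eps'-1,\ t+i+\eps-\eps'),\bM].$$
Here $i+\eps-\eps'\ge0$ and $\delta-\delta'<i$, so the group is zero by (\ref{adams}). This proves the claim.

Replace $I(Y)$ by an equivalent complex with a filtration $0=I_0\subset\cdots\subset I_r$ whose quotients are the given null complexes and cells. Suppose that $I_u/I_{u-1}\simeq\bM(\delta+\eps,\eps)$. The map $v^{t/4}:Q\to I_u/I_{u-1}$ lifts to $I_u$, since the obstruction lies in $[Q(-1,1),I_{u-1}]=0$. Choose one lift for each such $u$, and let $g$ be the sum of the resulting maps into $I(Y)$.

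The mapping cone of $g$ inherits a filtration. In it, each cell of level $\delta$ is replaced by $\operatorname{cone}(v^{t/4})(\delta+\eps,\eps)$, and the other quotients are unchanged. The cone of $v^{t/4}$ is an iterated extension of the complexes $\operatorname{cone}(v)(8l,4l)$ with $0\le l<t/4$. By (\ref{period}), the new quotients are $b_\delta$-null. Thus $\operatorname{cone}(g)$ is $(\delta+1,b_\delta)$-cellular.

We now realize $g$. A component $Q\to I(Y)$ is an $E_2$-class of filtration $\eps+t$ for maps of $V=\Sigma^{\delta+\eps+2t}M$ into $Y$. By (\ref{obs}), the targets of all its differentials are zero. By \ref{window}(b), it is therefore represented by a map $V\to Y_{\eps+t}$.

The maps in an Adams resolution are zero in cohomology. So this map extends to a map of towers $V_s\to Y_s$, where $V_s=\Sigma^{\delta+\eps+2t}M_{s-\eps-t}$, and the extension induces the given component of $g$. Let $W_s\to Y_s$ be the wedge of these maps over all components, and define
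$$Y'_s=\operatorname{cofiber}(W_{s+1}\to Y_{s+1}\to Y_s).$$
Because of the shift in the index, the induced map $W_{s+1}/W_{s+2}\to Y_s/Y_{s+1}$ is canonically null. Hence
$$Y'_s/Y'_{s+1}\simeq(Y_s/Y_{s+1})\vee\Sigma(W_{s+1}/W_{s+2}).$$
Thus $Y'$ is a resolution, and $I(Y')$ is the mapping cone of $g$. It satisfies \ref{window}(b), since the connectivity of $M_s$ tends to infinity.
\end{proof}

Now we prove Theorem \ref{tower}. Begin with the resolution $Y$ of Proposition \ref{window}, and apply Lemma \ref{peel} for $\delta=0,\ldots,5n$. We obtain a cofiber sequence of towers
$$T_s\to Y_s\to\overline Y_s,$$
in which $I(\overline Y)$ is $b_{5n}$-null and $T$ is built in $5n+1$ steps from wedges of the towers (\ref{layer}). In what follows, $|j-k|\le20$.

We claim that $\pi_j\overline Y_s\to\pi_j\overline Y_{s-1}$ is zero for $s\ge0.395k$. Indeed, the $E_2$-term of $\overline Y$ vanishes in stem $j$ in every filtration $u\ge s$. So $\pi_j\overline Y_u$ and $\pi_j\overline Y_{u+1}$ have the same image in $\pi_j\overline Y_{u-1}$. The claim follows from \ref{window}(b).

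All maps in the tower $T$ are $K(1)$-equivalences. Put $E=\Sigma^{-k}L_{K(1)}T_0$. The groups $\pi_jL_{K(1)}M$ are finite and annihilated by 4. So those of $E$ are finite and annihilated by $4^{5n+1}$.

Let $F_s$ be the fiber of $M_s\to L_{K(1)}M$. If $j'/5+3c\le s\le j'/2-c$, then Theorem \ref{band} shows that $\pi_{j'}F_{s-c}$ injects into $\pi_{j'}M_{s-c}$, and then that $\pi_{j'}F_s\to\pi_{j'}F_{s-c}$ is zero. After the shift (\ref{layer}), this applies in stem $j$ for
$$0.392k+O(n)\le s\le k/2-O(n).$$
In an extension of towers, the numbers of steps needed to annihilate a homotopy group add. So, in the tower of fibers of $T_s\to\Sigma^kE$, any composite of $(5n+1)c$ maps within this range is zero on $\pi_j$.

Each $U$ in Theorem \ref{tower} has at most two cells. It follows that there is $r=O(n)$ such that the kernels and cokernels of the two maps
$$[U,E]\longleftarrow[\Sigma^kU,T_s]\longrightarrow[\Sigma^kU,Y_s]$$
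are annihilated by $r$ steps of the tower, for $0.396k\le s\le k/2-r$. Choose $C'$ so that $R=C'n\ge4r$. For $s\in J_k$ define two homomorphisms, as follows.
\begin{itemize}
\item $\alpha_s:[U,E]\to[\Sigma^kU,Y_s]$ lifts an element to $T_{s+r}$ and then maps it to $Y_s$ through $T_s$.
\item $\beta_s:[\Sigma^kU,Y_s]\to[U,E]$ maps an element to $Y_{s-r}$, lifts it to $T_{s-r}$, and then maps it to $\Sigma^kE$.
\end{itemize}
The statement about cokernels shows that the lifts exist. The statement about kernels shows that the results do not depend on the choices. Hence $\alpha_s$ and $\beta_s$ are natural in $U$ and commute with the maps of the tower. Moreover $\beta_s\alpha_s=1$, and every element of $\ker\beta_s$ maps to zero in $[\Sigma^kU,Y_{s-2r}]$.

Setting $N_s(U)=\ker\beta_s$ and using \ref{window}(a) completes the proof of Theorem \ref{tower}.

\section{Proof of Proposition \ref{window}}\label{sec4}
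We begin by recalling the Massey--Peterson tower (\cite{MP}). Let $P_*$ be the minimal free resolution of $N$ in the category of unstable modules. For a free unstable module $P$, let $K(P)$ be the product of Eilenberg--MacLane spaces with cohomology $U(P)$. There are fibrations $X_{s+1}\to X_s\to K_s=\Omega^sK(P_s)$, and the composites $\Omega K_s\to X_{s+1}\to K_{s+1}$ are induced by the differential of $P_*$. The spectral sequence converges to the homotopy of the 2-completion of $X$.

We also need the lambda algebra; see \cite{BC}. Let $\Lambda(m)$ be spanned by the admissible monomials whose first subscript is less than $m$. The internal degree of $\lambda_i$ is $i+1$. If $x\in\Lambda(m)$ has internal degree $t$, then
\begin{equation}\label{comp}
x\lambda_r\in\Lambda(m)\quad\text{for }r<m+t.
\end{equation}
The module $\Sigma^m\ft$ has a free resolution with generators dual to $\Sigma^m\Lambda(m)$. In its differential, the coefficient of $\sq^0$ is given by the differential of $\Lambda$, and that of $\sq^{r+1}$ by right multiplication by $\lambda_r$.

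In the same way, the right differential $\Lambda$-module $\Lambda(M)=e_1\Lambda\oplus e_2\Lambda$, with $de_2=e_1\lambda_0$, gives an injective resolution of $\bM$. For $i\ge1$ let
$$\Lambda(W_i)=\Lambda(2i+1)/\Lambda(2i-1)=\lambda_{2i-1}\Lambda(4i-1)\oplus\lambda_{2i}\Lambda(4i+1).$$
On $\Lambda(4i+1)$, let $H$ send an admissible monomial $\lambda_{4i}y$ to $y$, and send the other admissible monomials to zero.

\begin{thm}[Mahowald \cite{Ma1}]\label{mah}
The formulas
$$\sigma(\lambda_{2i-1}x)=e_1x,\qquad\sigma(\lambda_{2i}x)=e_2x+e_1\lambda_{4i+1}Hx$$
define a chain map $\sigma:\Lambda(W_i)\to\Lambda(M)$. It induces an isomorphism in homology above a line of slope $1/5$. Measured from $e_1$, this line may be taken independent of $i$.
\end{thm}

If $m$ is odd, then $\Lambda(m)$ has a filtration with quotients $\Lambda(1)$ and the $\Lambda(W_i)$ with $2i<m$. If $m$ is even, then $\Lambda(m)/\Lambda(m-1)=\lambda_{m-1}\Lambda(2m-1)$, and we filter both $\Lambda(m-1)$ and $\Lambda(2m-1)$ in this way.

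Thus for $m\le n$, each quotient of $\Sigma^m\Lambda(m)$ is one of the following:
\begin{itemize}
\item a copy of $\Lambda(1)$, concentrated in one stem less than $2n$;
\item a copy of some $\Lambda(W_i)$, whose bottom class has stem $\delta+\eps$ and filtration $\eps$, with $\eps\in\{1,2\}$ and $0\le\delta\le4n$.
\end{itemize}
The module $N$ is an iterated extension of modules $\Sigma^m\ft$ with $m\le n$. So Theorem \ref{mah} and Adams' vanishing theorem give an absolute constant $c'$ such that
\begin{equation}\label{van}
\pi_jK_s=0\quad\text{if }j\ge2n\ \text{ and }\ s\ge j/2+c'.
\end{equation}
By convergence, for each $j\ge2n$ the group $\pi_jX_s$ is finite, and it is zero for large $s$.

Now we construct $Y$. Let $a=\lceil0.55k\rceil$ and $b=\lfloor1.05k\rfloor$. The homotopy theory of pointed spaces with homotopy in dimensions $a-1$ through $b$ is equivalent to that of spectra with homotopy in those dimensions. Let $Z_s$ be the spectrum corresponding to the part of the Postnikov system of $X_s$ in dimensions $a$ through $b$.

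The tower $Z$ is a resolution. To see this, let $F$ be the fiber of the map from the $(a-1)$-connected cover of $X_{s+1}$ to that of $X_s$. The map $F\to\Omega K_s$ is injective on homotopy groups, so $F$ is a product of mod 2 Eilenberg--MacLane spaces. Its $b$th Postnikov section maps to $\Sigma^{-1}(Z_s/Z_{s+1})$, surjectively on all homotopy groups and bijectively below dimension $b$.

Hence $Z_s/Z_{s+1}$ is a wedge of mod 2 Eilenberg--MacLane spectra. It agrees with $K_s$ in dimensions $a+1$ through $b$, compatibly with the differentials. The complex $I(Z)$ is minimal, because $P_*$ is.

Let $D$ be the Spanier--Whitehead dual of $\Sigma^{-k}A$; its cells have dimensions between 0 and $n$. Define $Y_s=Z_s\w D$. The cells of $A\w U$ lie strictly between dimensions $a$ and $b$, which gives (a). Property (b) follows from the remark after (\ref{van}).

For (c), call a complex {\em negligible} if its groups $E^s_j$ vanish on the region
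$$\Omega=\{(j,s):\ 0.59k\le j\le1.02k,\ \ s\ge j/5+0.145k\}.$$
Any shift of a negligible complex by $O(n)$ is $0.15k$-null. Write $I\sim I'$ if the two complexes are joined by a finite zigzag of maps with negligible cones.

The complex $I(Y)$ is an iterated extension of shifts $I(Z)(l,0)$ with $0\le l\le n$. It is therefore enough to prove the following statement.
\begin{itemize}
\item[$(*)$] $I(Z)\sim I$, where $I$ has a finite filtration in which each quotient is either negligible or is $\sim$ to a cell of level between 0 and $4n$.
\end{itemize}

For a free unstable module $P$, let $\Gamma(P)$ be the homology of the spectrum corresponding to the part of $K(P)$ in dimensions between $0.85k$ and $1.55k$. This is an additive functor to cofree comodules. It keeps the generators in that range of internal degrees, together with the Steenrod operations between them. Being additive, it preserves chain homotopy equivalences and degreewise split exact sequences. We take $I=\Gamma(P_*)$.

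A point of $\Omega$ has $j+s>0.85k$. If it has $j+s>1.55k$, then $s>j/2+0.02k$. By (\ref{van}), all generators of $P_*$ lying in $\Omega$ are therefore kept by $\Gamma$.

Both $I(Z)$ and $I$ are minimal, so each is filtered by the stem of its cogenerators and also by their internal degree. They have the same subquotient on the cogenerators with stem in $[a+2,b-2]$ and internal degree in $[0.85k,1.55k]$. The remaining subquotients have no cogenerators in $\Omega$. Thus $I(Z)\sim I$.

By the horseshoe lemma, $P_*$ is chain homotopy equivalent to an iterated extension of the lambda algebra resolutions of modules $\Sigma^m\ft$ with $m\le n$. So it remains to examine the effect of $\Gamma$ on one of these.

Its differential involves right multiplication by $\lambda_r$ only for $r<0.7k$. The filtration of $\Lambda(m)$ described above and the maps $\sigma$ depend only on at most three initial letters of a monomial, which have total degree $O(n)$. For a monomial kept by $\Gamma$, the remaining letters have internal degree at least $0.85k-O(n)>0.7k$. By (\ref{comp}), right multiplication by $\lambda_r$ therefore preserves the filtration and commutes with $\sigma$.

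Hence the filtration and the maps $\sigma$ pass to the complexes of comodules. The quotients coming from $\Lambda(1)$ are negligible. A quotient coming from $\Lambda(W_i)$ maps to the part, in internal degrees $[0.85k,1.55k]$, of the lambda algebra resolution of a cell $\bM(\delta+\eps,\eps)$. The cone of this map is negligible by Theorem \ref{mah}.

Finally, the two omitted parts of the resolution of the cell are negligible. For the part in low internal degrees this is because it does not meet $\Omega$. For the part in high internal degrees it follows from Adams' vanishing theorem. So the quotient is $\sim\bM(\delta+\eps,\eps)$. This proves $(*)$, and completes the proof of Proposition \ref{window}.

\end{document}
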